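\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\tm}{T_{max}}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\St}{\mathcal S}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}

\begin{document}
\title{A degenerate chemotaxis system with flux limitation:\\
Optimal $L^p$ extensibility criteria and the exact range of boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study positive classical solutions of the Neumann problem for
\[
u_t=\nabla\cdot\Big(\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}\Big)
-\chi\nabla\cdot\Big(\frac{u\nabla v}{\sqrt{1+|\nabla v|^2}}\Big),
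\qquad 0=\Delta v-\mu+u,
\]
in smoothly bounded domains $\Omega\subset\R^n$, without symmetry or convexity assumptions.
If the maximal existence time $\tm$ is finite, then
\[
\|u(\cdot,t)\|_{L^p(\Omega)}\ge c\,(\tm-t)^{-(1-\frac np)}\qquad\mbox{for each } p\in(n,\infty).
\]
For $n\ge2$ both the threshold $n$ and the rate are optimal: every radially nonincreasing solution with
$\tm<\infty$ blows up at exactly this rate and satisfies $u\le C/|x|$.

We also determine when all solutions of mass $m$ are global and bounded. In a ball this happens if and only if
\[
n\ge2,\ \chi<1,\qquad\mbox{or}\qquad n=2,\ \chi=1,\ m<4\pi,\qquad\mbox{or}\qquad n=1,\ (\chi^2-1)m^2\le1.
\]
These conditions are sufficient in every domain, and for $\chi=1$ the number $4\pi$ is the critical mass in
every planar domain.
\end{abstract}

\section{Introduction}
{\bf Chemotaxis with saturated fluxes.}\quad
In the classical Keller-Segel model, neither the diffusive nor the chemotactic velocity of the cells is bounded.
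Bellomo and Winkler \cite{BW1} began the qualitative study of a variant in which these velocities saturate at
$1$ and at $\chi>0$, respectively:
\begin{equation}\label{0}
\left\{\begin{array}{ll}
\displaystyle u_t=\nabla\cdot\Big(\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}\Big)
-\chi\nabla\cdot\Big(\frac{u\nabla v}{\sqrt{1+|\nabla v|^2}}\Big),& x\in\Omega,\ t>0,\\[4mm]
0=\Delta v-\mu+u,\qquad \io v=0,& x\in\Omega,\ t>0,\\[1mm]
\partial_\nu u=\partial_\nu v=0,& x\in\pO,\ t>0,\\[1mm]
u(x,0)=u_0(x),& x\in\Omega.
\end{array}\right.
\end{equation}
Throughout this paper $\Omega\subset\R^n$, $n\ge1$, is a bounded domain with smooth boundary, and
\begin{equation}\label{init}
u_0\in C^{2+\alpha}(\bar\Omega)\ \mbox{for some }\alpha\in(0,1),\qquad
u_0>0\ \mbox{in }\bar\Omega,\qquad \partial_\nu u_0=0\ \mbox{on }\pO.
\end{equation}
We write $m:=\io u_0$ and $\mu:=m/|\Omega|$. We set $m_c:=(\chi^2-1)^{-1/2}$ if $\chi>1$, and $m_c:=\infty$ if $\chi\le1$.

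\head{Earlier results on boundedness and blow-up.}
For radial solutions in balls, the main theorem of \cite{BW1} says that $\|u(\cdot,t)\|_{L^\infty(\Omega)}$ is
unbounded if the maximal existence time is finite. The same paper deduces that radial solutions are global and
bounded if $n\ge2$ and $\chi<1$, or if $n=1$ and $m<m_c$. Exploding radial solutions for $\chi>1$ were constructed in
\cite{BW2}. Variants with power-type coefficients are treated in \cite{MOY,CMY}, again under radial symmetry.
For systems in which only the chemotactic flux is limited we refer to \cite{W22,MVY}.

For the classical planar system, solutions of mass below $4\pi$ are bounded \cite{NSY,GZ}, and an energy argument yields
unbounded solutions of any mass in $(4\pi,\infty)\setminus4\pi\mathbb N$ \cite{HW}.
When $\chi=1$, problem \eqref{0} has the same free energy and the same steady states as its classical counterpart.
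Its dissipation, however, degenerates where $\nabla v$ is large, so the usual passage from an entropy bound to an
$L^\infty$ bound is not available.

\head{Main results.}
We first lower the norm in the extensibility criterion of \cite{BW1} from $L^\infty$ to $L^p$ for any $p>n$,
and we supply a rate. No symmetry is needed.

\begin{theo}\label{T1}
Let $\chi>0$ and assume \eqref{init}. Then \eqref{0} has a unique maximally extended classical solution, with
$0<u\in C^{2,1}(\bar\Omega\times[0,\tm))$ and $v\in C^{2,0}(\bar\Omega\times[0,\tm))$.
If $\tm<\infty$, then for each $p\in(n,\infty)$ there is $c=c(\Omega,\chi,m,p)>0$ such that
\begin{equation}\label{rate}
\|u(\cdot,t)\|_{L^p(\Omega)}\ge c\,(\tm-t)^{-(1-\frac np)}\qquad\mbox{for all } t\in[0,\tm),
\end{equation}
and with some $\eps_0=\eps_0(\Omega,\chi)>0$ we have
\begin{equation}\label{conc}
\limsup_{t\nearrow\tm}\|(u(\cdot,t)-K)_+\|_{L^n(\Omega)}\ge\eps_0\qquad\mbox{for all } K>0.
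\end{equation}
\end{theo}

Radial solutions show that neither the exponent nor the rate can be improved.

\begin{theo}\label{T2}
Let $n\ge2$, $\Omega=B_R(0)$ and $\chi>1$. Let $u_0$ be radial and satisfy \eqref{init}, and suppose that $\tm<\infty$.
\begin{itemize}
\item[(i)] We have $\limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^n(\Omega)}=\infty$.
\item[(ii)] If $u_0$ is radially nonincreasing, then for each $p\in(n,\infty)$ there is $C>0$ such that
\begin{equation}\label{upper}
u(x,t)\le\frac C{|x|}\quad\mbox{and}\quad \|u(\cdot,t)\|_{L^p(\Omega)}\le C(\tm-t)^{-(1-\frac np)}
\end{equation}
for all $x\in\Omega\setminus\{0\}$ and $t\in[0,\tm)$.
\end{itemize}
For every $m>0$ there are radially nonincreasing data of mass $m$ with $\tm<\infty$.
\end{theo}

In the radial setting of \cite{BW1}, with $n\ge2$ and $\chi>1$, a bound in $L^p$ therefore guarantees extensibility
if and only if $p\ge n$.

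Our next result concerns bounds which are uniform in time. Its main content is the planar case \eqref{B2}.

\begin{theo}\label{T3}
Assume \eqref{init} and one of the conditions
\begin{align}
&n\ge2\quad\mbox{and}\quad\chi<1,\label{B1}\\
&n=2,\quad\chi=1\quad\mbox{and}\quad m<4\pi,\label{B2}\\
&n=1\quad\mbox{and}\quad m\le m_c.\label{B3}
\end{align}
Then $\tm=\infty$, and $u$ and $v$ are bounded in $\Omega\times(0,\infty)$.
\end{theo}

In balls this list is complete, including all borderline cases.

\begin{theo}\label{T4}
Let $\chi>0$ and $m>0$, and suppose that
\begin{itemize}
\item[(i)] $\Omega$ is a ball and none of \eqref{B1}--\eqref{B3} holds, or
\item[(ii)] $\Omega\subset\R^2$ is arbitrary, $\chi=1$ and $m>4\pi$.
\end{itemize}
Then there is $u_0$ of mass $m$, satisfying \eqref{init} but not necessarily symmetric, for which $u$ is unbounded.
For this solution $\tm<\infty$ if $\chi>1$, and $\tm=\infty$ if $\chi=1$.
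\end{theo}

We leave open whether Theorem \ref{T2} (i) holds without symmetry, in which case we only have \eqref{conc}.
We also do not decide whether Theorem \ref{T4} (i) extends to all domains.

\head{Main ideas.}
Write $W:=\sqrt{1+|\nabla\ln u|^2}$ and $V:=\sqrt{1+|\nabla v|^2}$.
As a preliminary step, Section \ref{S3} shows that bounded solutions can be continued. We estimate $\io uW^p$ by integral
methods of the kind used for equations of minimal surface type \cite{LU}, combined with a logarithmic inequality as in
\cite{BKM}. Theorem \ref{T1} then follows in Section \ref{S4} from a refinement of the testing procedure in
\cite[Section 6]{BW1}.

Section \ref{S5} follows spheres which enclose a fixed mass. Once $-v_r$ exceeds $m_c$ on such a sphere, it collapses
within an explicit time. Read backwards, this bounds $-v_r$ in terms of $r/(\tm-t)$.

The core of the paper is Section \ref{S6}. For $n=2$, $\chi=1$ and $m<4\pi$ we prove that $Y:=\io u^{3/2}$ satisfies
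\[
Y'\le C\,\D\,Y\ln Y\qquad\mbox{whenever $Y$ is large},
\]
where $\D$ is the dissipation rate of the free energy and hence integrable in time.
We use the diffusion only on the set where $V^2$ is at most a multiple of $Y\sqrt u$. The main point is that the
integral of $|\nabla u|$ over this set alone controls that of $u^2/V$, up to a single logarithm (Lemma \ref{key}).
The exponent $\frac32$ is the one for which these estimates have matching homogeneity.
Finally, Section \ref{S7} adapts the energy method of \cite{HW,W10}, with additional arguments for $m\in4\pi\mathbb N$.

\section{Preliminaries}
We write $\|\cdot\|_q$ for the norm in $L^q(\Omega)$. The letters $c$ and $C$ denote positive constants which do not depend on
$t$ and may change from line to line. With $\Phi(\xi):=\xi/\sqrt{1+|\xi|^2}$, and with $W$ and $V$ as above, we put
\[
w:=\ln u,\qquad a:=\Phi(\nabla w)=\frac{\nabla w}W,\qquad b:=\chi\Phi(\nabla v)=\chi\frac{\nabla v}V.
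\]
Then $a\cdot\nu=b\cdot\nu=0$ on $\pO$, and the first equation in \eqref{0} becomes
\begin{equation}\label{w}
u_t=\nabla\cdot(u(a-b)),\qquad\mbox{that is,}\qquad w_t=\nabla\cdot a+(a-b)\cdot\nabla w-\nabla\cdot b.
\end{equation}
In particular $\io u\equiv m$, so each $\|u\|_q$ is bounded from below by a positive constant.
For $q\in(1,\infty)$ and $\alpha\in(0,1)$ we freely use the elliptic estimates
\begin{equation}\label{ell}
\|v\|_{W^{2,q}}\le C\|u\|_q,\qquad \|v\|_{W^{3,q}}\le C\|u\|_{W^{1,q}},\qquad \|v\|_{C^{2+\alpha}}\le C\|u\|_{C^\alpha}.
\end{equation}
There is also $\kappa=\kappa(\Omega)\ge0$ such that every $\varphi\in C^2(\bar\Omega)$ with $\partial_\nu\varphi=0$ satisfies
\begin{equation}\label{bdry}
\partial_\nu|\nabla\varphi|^2\le2\kappa|\nabla\varphi|^2\qquad\mbox{on }\pO.
\end{equation}
This follows by differentiating $\nabla\varphi\cdot\nu=0$ in the tangential direction $\nabla\varphi$.

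\subsection{Local solutions}
Standard theory provides a solution for as long as the equation stays uniformly parabolic.

\begin{lem}\label{loc}
Assume \eqref{init}. Then \eqref{0} has a unique maximal solution in the class of Theorem \ref{T1}.
It is smooth in $\bar\Omega\times(0,\tm)$, and it is radial if $\Omega$ is a ball and $u_0$ is radial.
If $\tm<\infty$, then $\sup_{t<\tm}\|w(\cdot,t)\|_{W^{1,\infty}}=\infty$.
\end{lem}
\begin{proof}
Regard $v$ as the zero-mean Neumann solution of $-\Delta v=e^w-\frac1{|\Omega|}\io e^w$, and write \eqref{w} as
$w_t=D\Phi(\nabla w):D^2w+g[w]$. Let $E_\beta:=C^{\beta,\beta/2}(\bar\Omega\times[0,T])$ with $T\le1$.
By \eqref{ell}, the maps $w\mapsto D\Phi(\nabla w)$ and $w\mapsto g[w]$ are Lipschitz from bounded subsets of $E_{1+\alpha}$ into
$E_\alpha$. Freezing these coefficients and solving the linear Neumann problem \cite[Theorem IV.5.3]{LSU} defines a Lipschitz
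map from the unit ball around $\ln u_0$ in $E_{1+\alpha}$ into $E_{2+\alpha}$, with bounds independent of $T$.

Functions vanishing at $t=0$ satisfy $\|\cdot\|_{E_{1+\alpha}}\le CT^\delta\|\cdot\|_{E_{2+\alpha}}$ for some $\delta>0$.
So this map is a contraction of the ball if $T$ is small in terms of $\|\ln u_0\|_{C^{2+\alpha}}$.
Any classical solution lies in this ball for a short time. This gives existence and uniqueness, and hence also the preservation of symmetry.
Smoothness for $t>0$ follows by iterating the Schauder estimates.

Now let $\tm<\infty$ and let $w$ be bounded in $W^{1,\infty}$. Then $g[w]$ is bounded, and $w_t=\nabla\cdot\Phi(\nabla w)+g[w]$ is
uniformly parabolic. The H\"older gradient estimate for conormal problems \cite{Lie} bounds $w$ in
$C^{1+\gamma,(1+\gamma)/2}$ up to $\tm$, for some $\gamma\in(0,\alpha]$. Schauder estimates then bound $w(\cdot,t)$ in $C^{2+\gamma}$.
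The solution therefore extends beyond $\tm$, a contradiction.
\end{proof}

\subsection{Two auxiliary estimates}
The first estimate closes iterations of Moser-Alikakos type \cite{Ali}.

\begin{lem}\label{iter}
Let $A,B\ge1$, and let $I_k\in[0,\infty)$, $k\ge k_0$, satisfy $I_k\le A^{2^k}+B^kI_{k-1}^2$ for $k>k_0$.
Then $\sup_kI_k^{2^{-k}}<\infty$.
\end{lem}
\begin{proof}
The numbers $\tilde I_k:=\max\{I_k,A^{2^k}\}$ satisfy $\tilde I_k\le2B^k\tilde I_{k-1}^2$. So the increments of
$2^{-k}\ln\tilde I_k$ are at most $2^{-k}\ln(2B^k)$, which is summable.
\end{proof}

The second is a version of the logarithmic inequality in \cite{BKM}.

\begin{lem}\label{log}
Let $\alpha\in(0,1)$ and $u\le K$. Then $\|D^2v\|_\infty\le C(\Omega,K,\alpha)\ln(e+\|u\|_{C^\alpha})$.
\end{lem}
\begin{proof}
Let $g:=u-\mu$ and $v_s:=e^{s\Delta}v$, where $e^{s\Delta}$ is the Neumann heat semigroup. Then
$\partial_sv_s=\Delta v_s=-e^{s\Delta}g$, and for $s\le1$ we have $\|e^{s\Delta}g\|_\infty\le K$ and
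$\|e^{s\Delta}g\|_{C^\alpha}\le Cs^{-\alpha/2}$. Let $l\ge0$ be the least integer with $2^{l\alpha/2}\ge\|g\|_{C^\alpha}$, and write
\[
v=(v-v_{2^{-l}})+\sum_{j=1}^l(v_{2^{-j}}-v_{2^{1-j}})+v_1.
\]
With $s=2^{-l}$, $2^{-j}$ and $1$, respectively, each summand $\varphi$ satisfies $\|\varphi\|_\infty\le Cs$ and
$\|\Delta\varphi\|_{C^\alpha}\le Cs^{-\alpha/2}$. Hence $\|\varphi\|_{C^{2+\alpha}}\le Cs^{-\alpha/2}$, and
\[
\|\varphi\|_{C^2}\le C\|\varphi\|_\infty^{\frac\alpha{2+\alpha}}\|\varphi\|_{C^{2+\alpha}}^{\frac2{2+\alpha}}\le C.
\]
There are $l+2$ summands, which proves the claim.
\end{proof}

\section{A gradient estimate for bounded solutions}\label{S3}
If powers of $W$ are integrated against $u\,dx$, the transport terms in \eqref{w} drop out.

\begin{lem}\label{Wp}
There is $C=C(\Omega,\chi)$ such that for all $p\ge2$ and $t\in(0,\tm)$,
\begin{equation}\label{Wp1}
\frac1p\frac d{dt}\io uW^p+\frac{p-1}2\io uW^{p-5}|\nabla W|^2
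\le C(p+\|D^2v\|_\infty)\io uW^p+C\io uW^{p-1}h,
\end{equation}
where $h:=|D^3v|+|D^2v|^2$.
\end{lem}
\begin{proof}
Let $P:=I-a\otimes a$, so that $W^{-2}I\le P\le I$. Direct computation gives
\[
\nabla W=D^2w\,a,\qquad Da=\frac{PD^2w}W,\qquad (a\cdot\nabla)a=\frac{P\nabla W}W,\qquad P\nabla w=\frac aW.
\]
The matrix $Da$ is similar to a symmetric one, so $S:={\rm tr}((Da)^2)\ge\frac1n(\nabla\cdot a)^2$.
We apply $a\cdot\nabla$ to the equation for $w$ in \eqref{w} and use
\[
W_t=a\cdot\nabla w_t,\qquad a\cdot\nabla w=W-W^{-1},\qquad
a\cdot\nabla(\nabla\cdot a)=\nabla\cdot((a\cdot\nabla)a)-S.
\]
This gives
\[
W_t=\nabla\cdot\Big(\frac{P\nabla W}W\Big)-S+(1+W^{-2})\,a\cdot\nabla W-b\cdot\nabla W+f,
\]
where $f:=-Wa\cdot(Db\,a)-a\cdot\nabla(\nabla\cdot b)$ satisfies $|f|\le C(W|D^2v|+h)$.
Since $P\nabla w=a/W$, this is the same as
\[
u\big(W_t+(b-a)\cdot\nabla W\big)=\nabla\cdot\Big(\frac{uP\nabla W}W\Big)-uS+uf.
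\]
Let $Q:=P\nabla W\cdot\nabla W$. On $\pO$ we have $P\nu=\nu$, and $\partial_\nu W\le\kappa W$ by \eqref{bdry}.
Multiplying by $W^{p-1}$ and using the equation for $u$ in \eqref{w}, we obtain
\begin{equation}\label{Wp2}
\frac1p\frac d{dt}\io uW^p+(p-1)\io uW^{p-3}Q+\io uW^{p-1}S\le\kappa\int_{\pO}uW^{p-1}+\io uW^{p-1}f.
\end{equation}

To estimate the boundary integral, extend $\nu$ to a smooth field $N$ on $\bar\Omega$. The divergence theorem, applied to
$uW^{p-1}PN$, gives
\[
\int_{\pO}uW^{p-1}=\io uW^{p-1}\Big(\frac{a\cdot N}W+{\rm tr}(P\,DN)-(\nabla\cdot a)\,a\cdot N\Big)
+(p-2)\io uW^{p-2}P\nabla W\cdot N.
\]
Here $|\nabla\cdot a|\le\sqrt{nS}$ and $|P\nabla W|\le\sqrt Q$, so by Young's inequality
\[
\kappa\int_{\pO}uW^{p-1}\le\io uW^{p-1}S+\frac{p-1}2\io uW^{p-3}Q+Cp\io uW^{p-1}.
\]
Inserting this in \eqref{Wp2} and using $Q\ge W^{-2}|\nabla W|^2$ yields \eqref{Wp1}.
\end{proof}

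We use this inequality twice, first for fixed $p$ and then in an iteration.

\begin{lem}\label{cont}
If $u$ is bounded in $\Omega\times(0,\tm)$, then $\tm=\infty$.
\end{lem}
\begin{proof}
Suppose that $\tm<\infty$. Fix $p>n+1$ and let $y:=e+\io uW^p$. As $u$ is bounded, $\|u\|_{W^{1,p}}\le Cy^{1/p}$.
Hence $\|h\|_p\le Cy^{1/p}$ by \eqref{ell}, and $\|D^2v\|_\infty\le C\ln y$ by Morrey's inequality and Lemma \ref{log}.
Now \eqref{Wp1} gives $y'\le Cy\ln y$, so $y$ is bounded.

It follows that $D^2v$ is bounded, and the comparison principle applied to \eqref{w} shows that $w\ge\min\ln u_0-Ct$.
Thus $u\ge c$. Since $p$ was arbitrary, $W$ and $h$ are bounded in $L^q(\Omega)$ for every finite $q$, uniformly in time.

Next let $p\ge4$ and $\psi:=W^{(p-3)/2}$. With constants independent of $p$, \eqref{Wp1} implies
\[
\frac d{dt}\io uW^p+c\|\nabla\psi\|_2^2\le Cp^2\io(1+h)W^3\psi^2\le Cp^2\|\psi\|_{2(n+1)/n}^2.
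\]
By the Gagliardo-Nirenberg and Young inequalities, the right-hand side is at most
$c\|\nabla\psi\|_2^2+Cp^L\|\psi\|_1^2$ for some $L=L(n)$. Since $\psi\le W^{p/2}$, integration in time shows that
Lemma \ref{iter} applies to $I_k:=\sup_t\io W^{2^k}$, $k\ge1$. So $W$ is bounded, contradicting Lemma \ref{loc}.
\end{proof}

\section{Extensibility in $L^p$. Proof of Theorem \ref{T1}}\label{S4}
For $p>1$, testing \eqref{w} gives
\begin{equation}\label{Lp0}
\frac d{dt}\io u^p=-p(p-1)\io u^p(a-b)\cdot\nabla w.
\end{equation}
Since $a\cdot\nabla w\ge|\nabla w|-1$, it follows as in \cite{BW1} that
\begin{equation}\label{Lp}
\frac d{dt}\io u^p+(p-1)\io|\nabla u^p|\le(p-1)\io b\cdot\nabla u^p+p^2\io u^p.
\end{equation}
This identifies the property of $b$ which we need.

\begin{lem}\label{form}
Suppose that there are $\theta<1$, $C_0\ge0$ and $t_0<\tm$ such that
\[
\io b\cdot\nabla\varphi\le\theta\io|\nabla\varphi|+C_0\io\varphi
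\qquad\mbox{for all } 0\le\varphi\in C^1(\bar\Omega)\mbox{ and } t\in(t_0,\tm).
\]
Then $\tm=\infty$ and $u$ is bounded.
\end{lem}
\begin{proof}
For $p\ge2$, \eqref{Lp} gives
\[
\frac d{dt}\io u^p+\io u^p+(1-\theta)\io|\nabla u^p|\le Cp^2\io u^p.
\]
By the Gagliardo-Nirenberg inequality, $\|\varphi\|_1\le\eps\|\nabla\varphi\|_1+C\eps^{-n}(\io|\varphi|^{1/2})^2$ for $\eps\in(0,1)$.
Therefore
\[
\frac d{dt}\io u^p+\io u^p\le Cp^{2n+2}\Big(\io u^{p/2}\Big)^2.
\]
Lemma \ref{iter} applies to $I_k:=\sup_{t>t_0}\io u^{2^k}$, starting from $I_0=m$. Hence $u$ is bounded, and
$\tm=\infty$ by Lemma \ref{cont}.
\end{proof}

This property holds unless $u$ concentrates in $L^n$.

\begin{lem}\label{Ln}
There is $\eps_0=\eps_0(\Omega,\chi)>0$ such that if $\limsup_{t\nearrow\tm}\|(u-K)_+\|_n<\eps_0$ for some $K>0$, then
$\tm=\infty$ and $u$ is bounded. This applies in particular if $\sup_{t<\tm}\|u\|_p<\infty$ for some $p>n$.
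\end{lem}
\begin{proof}
Split $v=v_1+v_2$ into the zero-mean Neumann potentials of $(u-K)_+$ and $\min\{u,K\}$. Then
$\|D^2v_1\|_n\le C\|(u-K)_+\|_n$, which for $n=1$ is immediate from the equation, and $\|D^2v_2\|_{2n}\le CK$.
By Sobolev's inequality there is $c_1=c_1(\Omega,\chi)$ with
\[
\io b\cdot\nabla\varphi=-\io\varphi\,\nabla\cdot b\le c_1\|(u-K)_+\|_n\|\varphi\|_{W^{1,1}}+CK\|\varphi\|_{\frac{2n}{2n-1}}.
\]
The embedding $W^{1,1}\subset L^{2n/(2n-1)}$ is compact, so the last term is at most $\frac14\|\nabla\varphi\|_1+C(K)\|\varphi\|_1$.
With $\eps_0:=1/(2c_1)$, Lemma \ref{form} applies with $\theta=\frac34$.
The last claim follows from $\io(u-K)_+^n\le K^{n-p}\io u^p$.
\end{proof}

In the limiting case $\theta=1$ we still obtain global existence.

\begin{lem}\label{glob}
If $\varphi:=u^{n+1}$ satisfies $\io b\cdot\nabla\varphi\le\io|\nabla\varphi|+C\io\varphi$ on $(0,\tm)$, then $\tm=\infty$.
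In particular, $\tm=\infty$ if $\chi\le1$.
\end{lem}
\begin{proof}
By \eqref{Lp}, $\io u^{n+1}$ grows at most exponentially. So Lemma \ref{Ln} excludes $\tm<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In view of Lemmas \ref{loc} and \ref{Ln}, only \eqref{rate} remains. Let $y:=\io u^p$.
By \eqref{ell} and the inequalities of H\"older, Gagliardo-Nirenberg and Young,
\[
\io b\cdot\nabla u^p\le C\io u^p|D^2v|\le C\io u^{p+1}\le C\|u^p\|_{W^{1,1}}^{\frac np}\,y^{\frac{p+1-n}p}
\le\|u^p\|_{W^{1,1}}+Cy^{1+\frac1{p-n}}.
\]
As $y\ge|\Omega|\mu^p$, \eqref{Lp} gives $(y^{-1/(p-n)})'\ge-C$. By Lemma \ref{Ln}, $y(t_k)\to\infty$ along some sequence
$t_k\nearrow\tm$. Integration over $(t,t_k)$ yields $y(t)^{-1/(p-n)}\le C(\tm-t)$, which is \eqref{rate}.
\end{proof}

\section{Blow-up of radial solutions. Proof of Theorem \ref{T2}}\label{S5}
In this section $\chi>1$. Either $n\ge2$, $\Omega=B_R(0)$ and $u_0$ is radial, or $n=1$, $\Omega=(0,R)$ and $r=x$.
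As in \cite{JL,BW2} we use the accumulated mass
\[
M(r,t):=\int_0^r\rho^{n-1}u(\rho,t)\,d\rho.
\]
With $s:=-v_r$, integration of the two equations in \eqref{0} gives
\begin{equation}\label{M}
s=\frac M{r^{n-1}}-\frac{\mu r}n,\qquad M_t=M_r\big(\Phi(w_r)+\chi\Phi(s)\big).
\end{equation}
Note that $\chi\Phi(m_c)=1$. We put $\gamma:=\chi\Phi(2m_c)-1>0$.

\subsection{Collapsing spheres}
Where $s>m_c$, attraction is faster than diffusion can ever be, and this state persists.

\begin{lem}\label{trap}
Let $r_0\in(0,R)$ and $t_0\in[0,\tm)$ be such that $\delta:=\chi\Phi(s(r_0,t_0))-1>0$. Then
$\tm-t_0\le r_0/\delta$, and $M(r_0,t)\ge M(r_0,t_0)$ for $t\in(t_0,\tm)$. If $n\ge2$, then moreover
\begin{equation}\label{trap1}
\delta\,\Big(e^{\gamma(\tm-t_0)/(2r_0)}-1\Big)\le\gamma.
\end{equation}
\end{lem}
\begin{proof}
Since $M_r>0$ and mass is conserved, the equation $M(\rho(t),t)=M(r_0,t_0)$ defines a $C^1$ function $\rho:[t_0,\tm)\to(0,R)$.
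By \eqref{M},
\[
\rho'\le1-\chi\Phi(s(\rho,t)),\qquad\mbox{and}\qquad
s(\rho,t)\ge\Big(\frac{r_0}\rho\Big)^{n-1}s(r_0,t_0)\quad\mbox{whenever }\rho\le r_0.
\]
Hence $\rho\le r_0$ and $\rho'\le-\delta$ throughout. This proves the first two claims.

If $n\ge2$, let $\xi:=1-\rho/r_0\in[0,1)$. Then $s(\rho,t)\ge m_c(1+\xi)$, and concavity of $\Phi$ on $[0,\infty)$ gives
$\chi\Phi(s(\rho,t))-1\ge\gamma\xi$. Thus $r_0\xi'\ge\frac12(\delta+\gamma\xi)$. Integrating this and using $\xi<1$ gives \eqref{trap1}.
\end{proof}

\subsection{Pointwise bounds for nonincreasing solutions}
We first check that monotonicity is preserved.

\begin{lem}\label{mono}
Let $n\ge2$ and $u_{0r}\le0$. Then $u_r\le0$ in $(0,R)\times(0,\tm)$.
\end{lem}
\begin{proof}
With $z:=w_r$, equation \eqref{w} reads
\[
w_t=\Big(\partial_r+\frac{n-1}r+z\Big)\big(\Phi(z)+\chi\Phi(s)\big).
\]
We differentiate in $r$ and use $s_r+\frac{n-1}rs=u-\mu$ and $\Phi(s)-s\Phi'(s)=\Phi^3(s)$. At points where $z_r=0$ this gives
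\begin{equation}\label{z}
z_t=\Phi'(z)z_{rr}-\frac{n-1}{r^2}\Phi(z)+\chi\Phi'(s)(s_r+u)z
-\frac{3\chi ss_r^2}{(1+s^2)^{5/2}}-\chi\frac{n-1}{r^2}\Phi^3(s).
\end{equation}
Fix $T<\tm$. For $t\le T$ the functions $u$, $s_r$ and $s/r$ are bounded.
Suppose that $e^{-\lambda t}z$ has a positive maximum over $[0,R]\times[0,T]$ at $(r_0,t_0)$, and let $z_0:=z(r_0,t_0)$.
Then $0<r_0<R$ and $t_0>0$.

At time $t_0$ we have $u_r\le Cz_0$, so $u-Cz_0r$ is nonincreasing. The mean of $u$ over $B_{r_0}$ is therefore at least
$\mu-CRz_0$, which gives $s(r_0,t_0)\ge-Cz_0$. Hence the last two terms in \eqref{z} are at most $Cz_0$ at $(r_0,t_0)$, and
$\lambda z_0\le z_t\le Cz_0$ there, with $C$ independent of $\lambda$. This is impossible for large $\lambda$.
\end{proof}

Combining Lemma \ref{trap} with the finite speed of mass transport gives the bound on the profile.

\begin{lem}\label{prof}
Let $n\ge2$, $u_{0r}\le0$ and $\tm<\infty$. Then $u(r,t)\le C/r$ in $(0,R)\times(0,\tm)$.
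\end{lem}
\begin{proof}
By Lemma \ref{mono}, the function $r^{-n}M=\frac\mu n+\frac sr$ is nonincreasing in $r$, and $u\le nr^{-n}M$.
For $r_0:=\min\{r,\frac\gamma2(\tm-t)\}$, Lemma \ref{trap} shows that $s(r_0,t)<2m_c$. Therefore
\begin{equation}\label{prof1}
M(r,t)\le Cr^n\Big(1+\frac1r+\frac1{\tm-t}\Big).
\end{equation}
This remains true for $r\ge R$ if we extend $M$ by its constant value at $r=R$.

By \eqref{M} we have $M_t\le(1+\chi)M_r$, so that
\[
M(r,t)\le M\big(r+(1+\chi)\tau,\,t-\tau\big)\qquad\mbox{for }\tau:=\min\{r,t\}.
\]
If $\tau=r$, then $\tm-(t-\tau)\ge r$, and \eqref{prof1} bounds the right-hand side by $Cr^{n-1}$.
If $\tau=t$, it is at most $C\|u_0\|_\infty r^n$. In both cases $u\le nr^{-n}M\le C/r$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
\begin{proof}
(i) Suppose that $\|u\|_n$ is bounded, and let $u_*$ be a weak limit in $L^n(\Omega)$ of $u(\cdot,t_k)$ for some $t_k\nearrow\tm$.
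If $s(r_0,t_0)>m_c$, then Lemma \ref{trap} gives $\int_{B_{r_0}}u_*\ge cr_0^{n-1}$. By H\"older's inequality,
$\|u_*\|_{L^n(B_{r_0})}\ge c$ with $c$ independent of $r_0$ and $t_0$. So $r_0$ cannot be small.
Since also $s\ge-\mu r/n$, there is $r_1\in(0,R)$ such that $|b|\le1$ in $B_{r_1}\times(0,\tm)$.

Let $\zeta\in C_0^\infty(B_{r_1})$ be radial, with $0\le\zeta\le1$ and $\zeta=1$ on $B_{r_1/2}$. Split $\varphi:=u^{n+1}$ into
$\varphi_1:=\zeta\varphi$ and $\varphi_2:=(1-\zeta)\varphi$. Then $\io b\cdot\nabla\varphi_1\le\|\nabla\varphi_1\|_1$.
On radial functions which vanish in $B_{r_1/2}$, the embedding $W^{1,1}\subset L^{n/(n-1)}$ is compact. Hence
\[
\io b\cdot\nabla\varphi_2\le C\|D^2v\|_n\|\varphi_2\|_{\frac n{n-1}}\le\|\nabla\varphi_2\|_1+C\|\varphi_2\|_1.
\]
As $\|\nabla\varphi_1\|_1+\|\nabla\varphi_2\|_1\le\|\nabla\varphi\|_1+C\|\varphi\|_1$, Lemma \ref{glob} gives $\tm=\infty$, a contradiction.

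(ii) The pointwise bound is Lemma \ref{prof}. Let $\tau:=\tm-t$ and $\eta(r):=\min\{1,(r/\tau)^p\}$.
By \eqref{trap1}, $\chi\Phi(s)-1\le C\eta$. Since $u_r\le0$, we have $b\cdot\nabla u^p=\chi\Phi(s)|\nabla u^p|$.
Integrating by parts and using Lemma \ref{prof}, we find
\[
\io\big(b\cdot\nabla u^p-|\nabla u^p|\big)\le-C\int_0^Rr^{n-1}\eta\,(u^p)_r\,dr
\le C\int_0^\infty r^{n-2-p}\eta\,dr=C\tau^{n-1-p}.
\]
By \eqref{Lp}, $y:=\io u^p$ satisfies $y'\le p^2y+C(\tm-t)^{n-1-p}$. Hence $y\le C(\tm-t)^{n-p}$, which completes the proof of \eqref{upper}.

Finally, let $u_0$ be radially nonincreasing of mass $m$, with at least half of its mass in $B_{r_0}$.
If $r_0$ is small, then $s(r_0,0)>m_c$, and $\tm<\infty$ by Lemma \ref{trap}.
\end{proof}

\section{Boundedness. Proof of Theorem \ref{T3}}\label{S6}
\subsection{The free energy for $\chi=1$}
Let $\chi=1$, so that $\tm=\infty$ by Lemma \ref{glob}. Put
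\[
\omega:=\Big|\frac1W-\frac1V\Big|\le1,\qquad \sigma:=|a-b|^2+\omega^2.
\]
Since $(a,1/W)$ and $(b,1/V)$ are unit vectors, $\sigma=2-2(1+\nabla w\cdot\nabla v)/(WV)$. Therefore
\begin{equation}\label{id}
(a-b)\cdot\nabla w=\frac{W\sigma}2+\frac1V-\frac1W,\qquad (b-a)\cdot\nabla v=\frac{V\sigma}2+\frac1W-\frac1V.
\end{equation}
Together with \eqref{Lp0}, the first identity yields
\begin{equation}\label{Lp1}
\frac1{p(p-1)}\frac d{dt}\io u^p\le-\frac12\io u^pW\omega^2+\io u^p\omega.
\end{equation}
Where $W\ge2V$ we have $\omega\ge1/(2V)$. Hence, at every point,
\begin{equation}\label{WV}
W\le4V^2W\omega^2+2V.
\end{equation}

\begin{lem}\label{energy}
Let $\chi=1$, and set
\[
\F:=\io u\ln u-\frac12\io|\nabla v|^2,\qquad \D:=\frac12\io u(W+V)\sigma.
\]
Then $\F'=-\D$ on $(0,\infty)$.
\end{lem}
\begin{proof}
We have $\F'=\io u_t(w-v)=-\io u(a-b)\cdot(\nabla w-\nabla v)$. Now add the identities \eqref{id}.
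\end{proof}

For $n=2$ we recall the inequalities of Chang and Yang \cite{CY} and of Moser \cite{Mos}:
\begin{align}
\ln\io e^\phi&\le\frac1{8\pi}\io|\nabla\phi|^2+\frac1{|\Omega|}\io\phi+C&&\mbox{for }\phi\in W^{1,2}(\Omega),\label{MT1}\\
\ln\io e^\phi&\le\frac1{16\pi}\io|\nabla\phi|^2+C&&\mbox{for }\phi\in W_0^{1,2}(\Omega).\label{MT2}
\end{align}
As in \cite{NSY,GZ}, the first of them bounds the entropy when the mass is subcritical.

\begin{lem}\label{entropy}
Assume \eqref{B2}. Then $\sup_{t>0}\io u\ln u<\infty$ and $\int_0^\infty\D\,dt<\infty$.
\end{lem}
\begin{proof}
By Jensen's inequality, $\io u\phi\le\io u\ln u+m\ln\io e^\phi-m\ln m$. We take $\phi=\frac{4\pi}mv$ and use \eqref{MT1} and
$\io uv=\io|\nabla v|^2$. This gives $\frac{2\pi}m\io|\nabla v|^2\le\io u\ln u+C$. Hence
$\F\ge(1-\frac m{4\pi})\io u\ln u-C$, and both claims follow from Lemma \ref{energy}.
\end{proof}

\subsection{An inequality using $\nabla u$ only where the signal gradient is moderate}
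The next lemma concerns a fixed time and uses only the elliptic equation.

\begin{lem}\label{key}
Let $n=2$ and $Y:=\io u^{3/2}$. There are $\lambda\ge1$ and $C>0$, depending only on $\Omega$ and $m$, such that
\[
X:=1+\int_{\{V^2<\lambda Y\sqrt u\}}|\nabla u|
\]
satisfies
\begin{equation}\label{key1}
Y\le CX,\qquad \io u^{3/2}V\le CXY,
\end{equation}
and
\begin{equation}\label{key2}
\int_{\{V\le\Lambda\}}\frac{u^2}V\le CX\ln\Lambda\qquad\mbox{for all }\Lambda\ge2.
\end{equation}
\end{lem}
\begin{proof}
Let $Z:=\io u^{7/4}$. By \eqref{ell}, the embedding $W^{1,14/9}\subset L^7$ and interpolation,
\begin{equation}\label{V7}
\io V^7\le C\|u\|_{14/9}^7\le C\|u\|_{3/2}^{21/4}\|u\|_{7/4}^{7/4}=CY^{7/2}Z.
\end{equation}
We cut $u$ at a level which depends on $V$:
\[
\psi:=\frac{V^4}{\lambda^2Y^2},\qquad\varphi:=(u-\psi)_+,\qquad\beta:=\min\{u,\psi\}.
\]
Then $u=\varphi+\beta$, and the set in the definition of $X$ is $\{u>\psi\}$.
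Since $\beta\le u^{3/4}\psi^{1/4}=(\lambda Y)^{-1/2}u^{3/4}V$, H\"older's inequality and \eqref{ell} give
\begin{equation}\label{Q}
E:=\io\frac{\beta|D^2v|}V\le(\lambda Y)^{-1/2}Z^{3/7}\|D^2v\|_{7/4}\le C(\lambda Y)^{-1/2}Z.
\end{equation}
On $\{u>\psi\}$ we have $|\nabla\psi|\le4\beta|D^2v|/V$. Thus $\|\nabla\varphi\|_1\le X+4E$, and $\|\varphi\|_2\le C(X+E)$ by
Sobolev's inequality. Moreover $\io\varphi^{7/4}\le Y^{1/2}\|\varphi\|_2$. Using \eqref{V7} and \eqref{Q}, we obtain
\[
Z\le2\io\varphi^{7/4}+2\io\psi^{7/4}\le CY^{1/2}X+C(\lambda^{-1/2}+\lambda^{-7/2})Z.
\]
So far no constant depends on $\lambda$. We fix $\lambda$ so large that the last term is at most $Z/2$, and conclude that
\begin{equation}\label{ZX}
Z\le CY^{1/2}X,\qquad E+\|\nabla\varphi\|_1\le CX.
\end{equation}
By H\"older's inequality, $Y^{3/2}\le m^{1/2}Z$ and $\io u^{3/2}V\le Z^{6/7}\|V\|_7\le CY^{1/2}Z$. So \eqref{ZX} implies \eqref{key1}.

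To prove \eqref{key2}, let $\tau\ge1$ and $G:=\Phi(\nabla v/\tau)$. Then $DG=A\,D^2v$, where the symmetric matrix
$A:=\tau^{-1}D\Phi(\nabla v/\tau)$ satisfies
\[
0\le A\le\frac1V\,I\quad\mbox{in }\Omega,\qquad A\ge\frac1{3\tau}\,I\quad\mbox{on }\{V\le\tau\}.
\]
We multiply $\nabla u=-\Delta\nabla v$ by $G$ and integrate by parts. In view of \eqref{bdry},
\[
\frac1{3\tau}\int_{\{V\le\tau\}}|D^2v|^2\le\io{\rm tr}(D^2v\,A\,D^2v)\le\io\nabla u\cdot G+\kappa\int_{\pO}|\nabla v|.
\]
The boundary integral is at most $C\|v\|_{W^{2,3/2}}\le CY^{2/3}\le CX$.
Since $|G|\le1$ in $\Omega$ and $G\cdot\nu=0$ on $\pO$, \eqref{ZX} also gives
\[
\io\nabla u\cdot G=\io\nabla\varphi\cdot G-\io\beta\,\nabla\cdot G\le\|\nabla\varphi\|_1+2E\le CX.
\]
As $u=\mu-\Delta v$, it follows that $\int_{\{V\le\tau\}}u^2\le C\tau X$, with $C$ independent of $\tau$.
So each set $\{2^{k-1}\le V\le2^k\}$, $k\ge1$, contributes at most $CX$ to the integral of $u^2/V$.
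Summing over $k\le\lceil\log_2\Lambda\rceil$ gives \eqref{key2}.
\end{proof}

\subsection{From the entropy to $L^3$}
Because only one logarithm appears in \eqref{key2}, the integrability of $\D$ is enough to bound $Y$.

\begin{lem}\label{L32}
Assume \eqref{B2}. Then $\sup_{t>0}\io u^{3/2}<\infty$.
\end{lem}
\begin{proof}
We keep the notation of Lemma \ref{key}. Since $|\nabla u|\le uW$, \eqref{WV} shows that
\begin{equation}\label{X1}
X\le1+4\lambda Y\io u^{3/2}W\omega^2+2\io uV.
\end{equation}
By \eqref{ell}, the embedding $W^{1,4/3}\subset L^4$ and interpolation, for each $K>1$ we have
\[
\io uV\le C\|u\|_{4/3}^2\le C\Big(\int_{\{u>K\}}u\Big)^{1/2}Y+CK^2.
\]
Here $\int_{\{u>K\}}u\le C/\ln K$ by Lemma \ref{entropy}, and $Y\le CX$ by \eqref{key1}.
Choosing first $K$ and then $Y_0\ge e$ large, we get $1+2\io uV\le X/2$ at all times at which $Y\ge Y_0$.
At these times \eqref{X1} gives
\begin{equation}\label{X2}
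\io u^{3/2}W\omega^2\ge\frac X{8\lambda Y}.
\end{equation}

Next, $\io uV\omega^2\le2\D$. Splitting $\Omega$ at $V=Y^3$ and using Lemma \ref{key}, we obtain at the same times
\begin{align}
\io u^{3/2}\omega&\le\Big(\io uV\omega^2\Big)^{1/2}\Big(\int_{\{V\le Y^3\}}\frac{u^2}V\Big)^{1/2}+Y^{-3}\io u^{3/2}V\nonumber\\
&\le C(\D X\ln Y)^{1/2}+C\frac X{Y^2}.\label{X3}
\end{align}
We insert \eqref{X2} and \eqref{X3} in \eqref{Lp1} with $p=\frac32$. After enlarging $Y_0$, Young's inequality yields
\[
Y'\le-c\frac XY+C(\D X\ln Y)^{1/2}\le C\,\D\,Y\ln Y\qquad\mbox{whenever } Y\ge Y_0.
\]
On any interval on which $Y\ge Y_0$, the function $\ln\ln Y$ thus increases by at most $C\int_0^\infty\D\,dt$.
This is finite by Lemma \ref{entropy}.
\end{proof}

With this bound, a crude estimate of $V$ suffices to pass the exponent $n=2$.

\begin{lem}\label{L3}
Assume \eqref{B2}. Then $\sup_{t>0}\io u^3<\infty$.
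\end{lem}
\begin{proof}
Let $y:=\io u^3$. By \eqref{WV}, $W\omega^2\ge\frac14\|V\|_\infty^{-2}W-\frac12$. Also
$\io u^3W\ge\frac14\|u^3\|_{W^{1,1}}\ge c\|u\|_6^3$. Hence \eqref{Lp1} gives
\[
y'\le-c\,\|V\|_\infty^{-2}\|u\|_6^3+8y.
\]
Interpolation with the bound of Lemma \ref{L32} shows that $\|u\|_3\le C\|u\|_6^{2/3}$ and
$\|V\|_\infty\le C\|u\|_{9/4}\le C\|u\|_3^{2/3}$. Thus $y'\le-cy^{19/18}+8y$, and $y$ is bounded.
\end{proof}

\subsection{The one-dimensional case and the proof of Theorem \ref{T3}}
At the mass $m_c$, a barrier keeps the chemotactic speed away from $1$.

\begin{lem}\label{1d}
Assume \eqref{B3}. Then $\sup_{t<\tm}\|b(\cdot,t)\|_\infty<1$.
\end{lem}
\begin{proof}
Let $\Omega=(0,R)$. The identities \eqref{M} hold for every $\chi>0$, and they give $|s|=|M-\mu x|\le m$.
This settles the case $m<m_c$.

Let $m=m_c$. Then $\beta(x):=\chi\Phi(m-\mu x)$ satisfies $\chi\Phi(s)\le\beta$ and $0\le\beta(x)\le1-cx$.
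So $g:=\Phi^{-1}(\beta)\le(cx)^{-1/2}$ is integrable. Put
\[
\overline M(x):=K\int_0^x\exp\Big(-\int_0^yg\Big)dy,
\]
with $K$ so large that $\overline M\ge M(\cdot,0)$. Suppose that for some $\eps>0$ and $T<\tm$ the function $M-\overline M-\eps t$
has a positive maximum over $[0,R]\times[0,T]$. At the maximum point we have $0<x<R$, $t>0$, $u=\overline M'$ and
$u_x\le\overline M''=-gu$. By \eqref{M} this gives $\eps\le M_t\le u(-\beta+\beta)=0$, a contradiction.

Hence $M\le\overline M\le Kx$, and
\[
s\le\min\{Kx,m-\mu x\}\le\frac{Km}{K+\mu}<m_c.
\]
The reflection $x\mapsto R-x$ gives a bound of the same kind for $-s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Under \eqref{B1} we have $\sup|b|<1$, and by Lemma \ref{1d} the same holds under \eqref{B3}. So Lemma \ref{form} applies in these cases.
Under \eqref{B2} we combine Lemmas \ref{L3} and \ref{Ln}. In all cases the bound for $v$ follows from \eqref{ell}.
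\end{proof}

\section{Unbounded solutions. Proof of Theorem \ref{T4}}\label{S7}
Fix $m>0$. On $H:=\{\phi\in W^{1,2}(\Omega):\io\phi=0\}$ define
\[
J(\phi):=\frac12\io|\nabla\phi|^2-m\ln\io e^\phi\in[-\infty,\infty),\qquad\mbox{and let}\qquad U[\phi]:=\frac{me^\phi}{\io e^\phi}
\]
for bounded $\phi$. Let $\St$ be the set of all $\phi\in H\cap C^\infty(\bar\Omega)$ with
\begin{equation}\label{stat}
-\Delta\phi=U[\phi]-\mu\ \mbox{ in }\Omega,\qquad\partial_\nu\phi=0\ \mbox{ on }\pO.
\end{equation}

\subsection{Bounded solutions approach steady states}
As in \cite{HW}, boundedness of all solutions forces steady states of nearly minimal energy to exist.

\begin{lem}\label{limit}
Let $\chi=1$, and suppose that $u$ is bounded for every $u_0$ of mass $m$ which satisfies \eqref{init}. Then $\inf_\St J=\inf_HJ$.
If $\Omega$ is a ball, this also holds with both infima restricted to radial functions.
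\end{lem}
\begin{proof}
Let $\phi\in H$ be smooth with $\partial_\nu\phi=0$, and take $u_0:=U[\phi]$. At $t=0$ we have
$\io u_0\phi=\io\nabla v\cdot\nabla\phi\le\frac12\io|\nabla v|^2+\frac12\io|\nabla\phi|^2$, so $\F(0)\le J(\phi)+m\ln m$.

Since $u$ is bounded, so are $\F$ and $V$. There is thus a sequence $t_k\to\infty$ along which $\D\to0$,
$u\rightharpoonup u_\infty$ in $L^2(\Omega)$ and $v\to v_\infty$ in $C^1(\bar\Omega)$. We have
\[
|\nabla w-\nabla v|=|W(a-b)+(W-V)b|\le2WV\sqrt\sigma,
\]
and $\io uW\le C(\D+1)$ by \eqref{WV}. Therefore
\[
\io|\nabla u-u\nabla v|\le C\Big(\io uW\Big)^{1/2}\D^{1/2}\to0\qquad\mbox{along }(t_k).
\]
Hence $\nabla u_\infty=u_\infty\nabla v_\infty$. This means that $u_\infty=U[v_\infty]$, so $v_\infty\in\St$ by elliptic regularity.
By weak lower semicontinuity of the entropy,
\[
J(v_\infty)+m\ln m=\io u_\infty\ln u_\infty-\frac12\io|\nabla v_\infty|^2\le\F(0).
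\]
Thus $\inf_\St J\le J(\phi)$. For general $\phi\in H$, apply this to $e^{\eps\Delta}\phi$ and let $\eps\searrow0$, using Fatou's lemma.
Every step preserves radial symmetry.
\end{proof}

\subsection{Steady states in the plane}
We use the following alternative, due to Wang and Wei \cite{WW} and Battaglia \cite[Proposition 2.1 with $\beta=0$]{Bat}.

\begin{lem}\label{alt}
Let $n=2$. Every sequence in $\St$ has a subsequence $(\phi_k)$ which either is bounded in $W^{1,2}(\Omega)$ or concentrates
in the following sense. There are $x_1,\dots,x_l\in\bar\Omega$ such that $(\phi_k)$ is bounded from above on compact subsets of
$\bar\Omega\setminus\{x_1,\dots,x_l\}$, and $U[\phi_k]\rightharpoonup\sum_im_i\delta_{x_i}$ as measures on $\bar\Omega$.
Here $m_i=8\pi$ if $x_i\in\Omega$, and $m_i=4\pi$ if $x_i\in\pO$.
\end{lem}

Note that $\St$ is bounded in $W^{1,1}(\Omega)$, since the right-hand side of \eqref{stat} is bounded in $L^1(\Omega)$.
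The following energy bound holds even at those masses for which concentration is possible.

\begin{lem}\label{below}
Let $n=2$. Then $\inf_\St J>-\infty$ for every $m>0$.
\end{lem}
\begin{proof}
Suppose that $\phi_k\in\St$ and $J(\phi_k)\to-\infty$. By \eqref{MT1} no subsequence is bounded in $W^{1,2}$, so we may assume that
$(\phi_k)$ concentrates. Choose $\delta>0$ such that the balls $B_i:=B_\delta(x_i)$ are disjoint and $B_i\subset\Omega$ whenever $x_i\in\Omega$.
Choose $K>0$ with $\phi_k\le K$ outside $\bigcup_iB_{\delta/2}(x_i)$.

The functions $\phi_{ik}:=(\phi_k-K)_+{\bf 1}_{B_i}$ belong to $W^{1,2}(\Omega)$ and have bounded means.
They belong to $W_0^{1,2}(\Omega)$ if $x_i\in\Omega$. Since $m_i>0$, for large $k$ we have
\[
\io e^{\phi_k}\le C\int_{\Omega\cap B_i}e^{\phi_k}\le C\io e^{\phi_{ik}}.
\]
Applying \eqref{MT1} at boundary points and \eqref{MT2} at interior points gives
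\[
m_i\ln\io e^{\phi_k}\le\frac12\int_{\Omega\cap B_i}|\nabla\phi_k|^2+C.
\]
As $\sum_im_i=m$, summation yields $J(\phi_k)\ge-C$, a contradiction.
\end{proof}

For the mass $4\pi$ in a disc we use an obstruction of Kazdan-Warner type \cite{KW}.

\begin{lem}\label{disc}
Let $\Omega$ be a disc and $m=4\pi$. Then $\inf_\St J>\inf_HJ$.
\end{lem}
\begin{proof}
Dilations preserve \eqref{stat} and change $J$ by a constant. So we may take $\Omega=B_1(0)$, and then $\mu=4$.

Let $\phi\in\St$, $U:=U[\phi]$, and let $\xi$ be a unit vector. The field $\Xi:=(1+|x|^2)\xi-2(x\cdot\xi)x$ is tangent to $\pO$,
and the symmetric part of $D\Xi$ is $-2(x\cdot\xi)I$. Integration by parts therefore gives $\io\Delta\phi\,\Xi\cdot\nabla\phi=0$.
Since $(U-4)\nabla\phi=\nabla(U-4\phi)$, it follows that $\io(x\cdot\xi)(U-4\phi)=0$.
The function $\zeta:=\frac18(3-|x|^2)(x\cdot\xi)$ solves $-\Delta\zeta=x\cdot\xi$ with $\partial_\nu\zeta=0$, so
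$\io(x\cdot\xi)\phi=\io\zeta U$. Together these identities give
\begin{equation}\label{KW}
\io e^\phi\,(x\cdot\xi)(1-|x|^2)=0\qquad\mbox{for all }\phi\in\St\mbox{ and }|\xi|=1.
\end{equation}

Now suppose that some sequence $(\phi_k)\subset\St$ is minimizing for $J$ on $H$. We rule out both cases of Lemma \ref{alt}.

If $(\phi_k)$ concentrates, it does so at a single point $\xi\in\pO$. A subsequence then converges a.e.\ to the Neumann potential of
$4\pi\delta_\xi$, which is $-4\ln|x-\xi|+|x|^2$ up to a constant. On $\{x\cdot\xi\le0\}$ we have $\phi_k\le C$.
By \eqref{KW} and Fatou's lemma, $|x-\xi|^{-4}(1-|x|^2)$ is integrable near $\xi$. This is false.

If $(\phi_k)$ is bounded in $W^{1,2}$, then a weak limit $\phi$ minimizes $J$. All minimizers lie in $\St$ and are thus real analytic in $\Omega$.
Given $\xi$, let $\phi^\xi$ be the reflection of $\phi$ in the line $x\cdot\xi=0$. We use the standard polarization argument:
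the function which equals $\max\{\phi,\phi^\xi\}$ for $x\cdot\xi\ge0$ and $\min\{\phi,\phi^\xi\}$ for $x\cdot\xi<0$ is again a minimizer.
It agrees with $\phi$ or with $\phi^\xi$ on an open set, and hence everywhere. So $\phi-\phi^\xi$ has one sign in the half disc $x\cdot\xi>0$,
and \eqref{KW} forces $\phi=\phi^\xi$. As $\xi$ was arbitrary, $\phi(x)=f(|x|^2)$ with $\int_0^1f=0$.

Onofri's inequality \cite{Ono} states that $\ln(\frac1{4\pi}\int_{S^2}e^g)\le\frac1{16\pi}\int_{S^2}|\nabla g|^2$ whenever $\int_{S^2}g=0$.
For $g(y):=f(\frac{1+y_3}2)$ it gives
\[
\ln\Big(\frac1\pi\io e^\phi\Big)\le\frac14\int_0^1s(1-s)f'(s)^2\,ds\le\frac1{16\pi}\io|\nabla\phi|^2.
\]
Thus $J(\phi)\ge J(0)$, so $0$ is a minimizer as well. The second variation at $0$ then gives $\io|\nabla\psi|^2\ge4\io\psi^2$ for all $\psi\in H$.
Equality holds for $\psi=x_1$, which would therefore be a Neumann eigenfunction. This is again false.
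\end{proof}

\subsection{Proof of Theorem \ref{T4}}
\begin{proof}
Let first $\chi>1$. For $n\ge2$ the claim is contained in Theorem \ref{T2}.
For $n=1$, $\Omega=(0,R)$ and $m>m_c$, choose $u_0$ with so much of its mass near $0$ that $M(r_0,0)-\mu r_0>m_c$ for some $r_0$.
Then $\tm<\infty$ by Lemma \ref{trap}, and $u$ is unbounded by Lemma \ref{cont}.

In all remaining cases $\chi=1$, so $\tm=\infty$ by Lemma \ref{glob}. It suffices to show that the conclusion of Lemma \ref{limit} fails.
For a disc and $m=4\pi$ this is Lemma \ref{disc}.

Let $n=2$ and $m>4\pi$. Take $x_0\in\pO$, and let $\phi_\eps$ be $-2\ln(\eps^2+|x-x_0|^2)$ minus its mean. As $\eps\searrow0$,
\[
\frac12\io|\nabla\phi_\eps|^2=8\pi\ln\frac1\eps+O(1),\qquad\ln\io e^{\phi_\eps}=2\ln\frac1\eps+O(1).
\]
So $\inf_HJ=-\infty$, whereas $\inf_\St J>-\infty$ by Lemma \ref{below}.

Finally let $n\ge3$ and $\Omega=B_R(0)$. Here we follow \cite{W10}. The functions $-(n+1)\ln(\eps+|x|)$ are bounded in $W^{1,2}(\Omega)$ as
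$\eps\searrow0$, while the integrals of their exponentials diverge. So $J$ is unbounded from below on the radial functions in $H$.
If $\phi\in\St$ is radial and $U:=U[\phi]$, then testing \eqref{stat} with $x\cdot\nabla\phi$ gives
\[
\frac{n-2}2\io|\nabla\phi|^2=nm-R\int_{\pO}U+\mu\io x\cdot\nabla\phi\le nm+C\|\nabla\phi\|_2.
\]
Hence $\|\nabla\phi\|_2\le C$, and $J(\phi)=\io U\ln U-\frac12\io|\nabla\phi|^2-m\ln m\ge-C$.
So the radial version of the conclusion of Lemma \ref{limit} fails.
\end{proof}

\end{document}
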